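# The two periodic Aztec diamond and the exact rate of slow mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponential order of the mixing time of the flip dynamics on the two periodic Aztec diamond. For size $n$ and any weights $a\neq b$, the mixing time and the inverse spectral gap both equal $\big((a^2+b^2)/2ab\big)^{n+o(n)}$. For uniform perfect matchings of the fortress this gives $(5/4)^{n+o(n)}$. The exponent is the free energy barrier for changing the height of the gas facet by one. The proof rests on matching upper and lower bounds for the cost of a single step in the presence of all three phases.

## 1 Introduction

We study how long the local flip dynamics takes to equilibrate a domino tiling of the two periodic Aztec diamond. This is the basic tiling model with a gas phase, and we show that the gas phase determines the answer.

The equilibrium of the model is well understood. The three phases of periodic dimer models were classified in [KOS]. Chhita and Johansson [CJ] and Duits and Kuijlaars [DK] found them in the two periodic Aztec diamond by means of exact formulas. Later work treats larger periods [B, BB], height fluctuations [BN] and the paths at the liquid-gas boundary [CDF].

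For uniform weights much is known about the dynamics as well. It mixes in polynomial time [LRS, RT], and the order $n^{2+o(1)}$ has been established for planar limit shapes [CMT, LT] and for the hexagon [AT]. Laslier and Toninelli [LT] explain why their method cannot apply when there is a gas phase. Bhakta and Randall [BR] proved exponentially slow mixing on weighted fortress graphs, for sufficiently unequal weights, by a contour argument.

To our knowledge the exponential rate has not been found for any dimer model with a gas phase. The closest result is the theorem of Martinelli [M] and of Cesi, Guadagni, Martinelli and Schonmann [CGMS], who expressed the rate for the planar Ising model with free boundary through its surface tension.

The tiling problem has three difficulties that the Ising model does not have. The facet is surrounded by a liquid with long range correlations. A worst initial state is of order $n$ layers away from equilibrium. Finally, the frozen corners impose hard constraints.

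Our approach is to extract the cost of one step, which has order $n$, from the variational principle, which has order $n^2$. Submodularity bounds the cost of one layer by the average cost of many. The same principle, applied to monomers, bounds the inverse Kasteleyn matrix on the edge of the facet. A maximum principle then gives the matching lower bound.

The use of swapping to obtain convexity follows Sheffield [S], and the triangle inequality for monomers is of the kind used in [JSV]. Smaller embedded domains were used to control frozen corners in [AT].

The results are stated in the next section. Section 3 describes the limit shape, Sections 4 and 5 contain the equilibrium estimates, and Section 6 applies them to the dynamics.

## 2 Statement of results

### 2.1 Definition of the model

The Aztec diamond of size $n$ with center $(x_0,y_0)\in\mathbb Z^2$ is the union of the unit lattice squares in $|x-x_0|+|y-y_0|\le n+1$. We always take $x_0+y_0+n$ even.

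Fix $a,b>0$. As in [DK], a horizontal domino with center $(x,y+\frac12)$ has weight $a$ for even $x$ and $b$ for odd $x$. A vertical domino with center $(x+\frac12,y)$ has weight $b$ for even $y$ and $a$ for odd $y$. The probability $\mu$ of a tiling is proportional to the product of its weights. Translation by $(1,1)$ exchanges $a$ and $b$, so we assume $a>b$.

**Definition 2.1.** In the *flip dynamics* each interior lattice vertex has a Poisson clock of rate one. When it rings and the $2\times2$ block around the vertex is covered by two dominos, the block is resampled from $\mu$ conditioned on the rest.

We write $t_{\rm mix}$ for the total variation mixing time, $t_{\rm rel}$ for the inverse spectral gap, and $\mathcal E$ for the Dirichlet form.

### 2.2 The mixing time

**Theorem 2.2.** *For all $a\ne b$,*
$$
\lim_{n\to\infty}\frac{\log t_{\rm mix}}{n}=\lim_{n\to\infty}\frac{\log t_{\rm rel}}{n}=\log\frac{a^2+b^2}{2ab}.
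$$

The fortress of size $n$ is the piece of the square-octagon lattice that urban renewal turns into the above model with $a=1$, $b=\frac12$, see [P].

**Corollary 2.3.** *The face flip dynamics on uniform perfect matchings of the fortress has mixing time and relaxation time $(5/4)^{n+o(n)}$.*

### 2.3 The barrier

Measure $(x,y)$ from the center, and put
$$N=n/2,\qquad u=\tfrac12(x+y,\;y-x),\qquad \xi=u/N .$$
The diamond becomes the square $[-1,1]^2$ in the $\xi$-plane. It splits into a gas region $\mathfrak G$, a liquid annulus $\mathfrak L$, and four solid corners. We write $\mathfrak T=\overline{\mathfrak G}\cup\mathfrak L$ and
$$
p^*=\log(a/b),\qquad \kappa=\cosh p^*=\frac{a^2+b^2}{2ab},\qquad \xi^*=\tanh p^*,
$$
$$
H=\{p\in\mathbb R^2:\cosh p_1\cosh p_2<\kappa\},\qquad \tau(v)=\sup_{p\in H}p\cdot v .
$$
The set $H$ is strictly convex, and $\tau$ is the free energy of a step in the gas phase.

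The boundary of $\mathfrak G$ has cusps at $(\pm\xi^*,0)$ and $(0,\pm\xi^*)$. Each of its four arcs has $\tau$-length $L=2p^*\xi^*-\log\kappa$, as we show in Lemma 3.2.

To raise the facet, the steps along two opposite arcs must move inward, touch and reconnect. The cheapest touching configuration is the cross that joins the cusps to the center. Its cost, in units of $N$, is
$$
\Gamma=4p^*\xi^*-2L=2\log\kappa . \tag{2.1}
$$
Since $t_{\rm mix}\ge c\,t_{\rm rel}$, Theorem 2.2 follows from the two bounds
$$
t_{\rm rel}\ge e^{\Gamma N-o(N)},\qquad t_{\rm mix}\le e^{\Gamma N+o(N)} . \tag{2.2}
$$

**Remark 2.4.** For general doubly periodic weights we expect the rate to be the largest of the analogous barriers of the gas facets. We do not prove this. In particular, Lemma 6.3 uses a symmetry of the two periodic weights. We also do not determine the subexponential prefactor.

## 3 Height functions and the limit shape

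We identify a set in the $\xi$-plane with the lattice points in it. Distances are measured in $\xi$, except that $|\mathsf b-\mathsf w|$ and $|v-v'|$ for lattice objects are in lattice units. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-k})$ for every $k$. Parameters are fixed before $N\to\infty$ unless their dependence on $N$ is given.

### 3.1 Height functions

The facts in this subsection are standard, see [CKP, DK]. Color the squares as a chessboard and orient each lattice edge with black on its left. The height $h$ changes by $-\frac34$ along an edge that is crossed by a domino, and by $\frac14$ otherwise. Its boundary values and its residues modulo $1$ do not depend on the tiling. A flip changes one value by $\pm1$, and two ordered height functions are joined by a monotone sequence of flips.

A *local height function* has these increments and residues, with arbitrary boundary values. Such functions are closed under $\vee$, $\wedge$ and addition of integers. The logarithm of the weight is affine in $h$ and invariant under $h\mapsto h+1$. Using the same clocks and coins for all initial states and boundary values gives a coupling of the dynamics that preserves order and commutes with $h\mapsto h+1$.

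Let $\mathfrak S_1,\dots,\mathfrak S_4$ be the solid regions at $(1,1)$, $(-1,1)$, $(-1,-1)$, $(1,-1)$. Let $h_j$ be the height of the brick wall tiling that fits corner $j$. The slopes $s_j$ of the $h_j$ are the vertices of $\mathcal N=[-\frac12,\frac12]^2$. We choose the coloring so that
$$h_2\vee h_4\le h\le h_1\wedge h_3=:h_{\max}.$$
We call corners $1,3$ *high* and corners $2,4$ *low*, and likewise the adjacent arcs of $\partial\mathfrak T$.

View the tiling as a perfect matching $M$ of the squares. Orient the edges of $M$ from black to white, and the other dual edges from white to black. A set $T$ of interior vertices is *raisable* if $h+1_T$ is a height function, and *lowerable* if $h-1_T$ is. The boundary of a raisable set consists of oriented cycles with $T$ on their left. Raising $T$ exchanges matched and unmatched edges along these cycles.

Each level line of $h-h_j$ is a single oriented path from one of the four families of non-intersecting paths. We call these *monotone paths*. A monotone path has $O(R)$ edges in a disc of lattice radius $R$. Moreover, $h-h_j$ is monotone along every line $u_i=\text{const}$.

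### 3.2 The variational principle

Put $v^\perp=(v_2,-v_1)$ and $\nabla^\perp f=(\nabla f)^\perp$. Stokes' formula reads
$$
\int_Q\omega\cdot\nabla^\perp f=\int_Q f\operatorname{curl}\omega-\oint_{\partial Q}f\,\omega\cdot d\xi. \tag{3.1}
$$
Extend $h$ to be constant on the faces of the dual graph. For a compactly supported vector field $V$, comparing the effect of a flip on both sides gives
$$
\sum_{\mathsf{wb}\in M}\int_{\mathsf w}^{\mathsf b}V\cdot du=\text{const}+\int h\operatorname{curl}_uV\,du. \tag{3.2}
$$

A magnetic field $p$ multiplies the weight of $\mathsf{wb}$ by $e^{p\cdot(\mathsf b-\mathsf w)}$. The characteristic polynomial is proportional to $4\kappa+\zeta_1+\zeta_1^{-1}+\zeta_2+\zeta_2^{-1}$, where $|\zeta_{1,2}|=e^{p_1\pm p_2}$ [CJ]. For $p\in H$ it has no zero on this torus. The whole plane Kasteleyn matrix $K^p$ then has an exponentially decaying inverse, locally uniformly in $p$.

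We use the following results of [CKP, KOS]; see also [Ku, LaT]. There is a continuous convex surface tension $\sigma$ on $\mathcal N$, smooth at interior slopes other than $0$. Consider a polygon $S$ with uniformly convergent rescaled boundary heights, and a Lipschitz extension $f$ of their limit with $\nabla f\in\mathcal N$. The total weight of the height functions within $\delta N$ of $Nf$ is
$$
\exp\Big(-N^2\int_S\sigma(\nabla f)+o(N^2)\Big) \tag{3.3}
$$
as $N\to\infty$ and then $\delta\to0$.

On the diamond, $\mathcal I(f)=\int\sigma(\nabla f)$ has a unique minimizer $\mathfrak h$. For each $\delta>0$ we have $\|h-N\mathfrak h\|_\infty\le\delta N$ w.o.p. If $P(s)$ is the closed set of magnetic fields with slope $s$, then the one sided directional derivative of $\sigma$ is
$$
\sigma'(s;v)=\sup_{p\in P(s)}p\cdot v^\perp,\qquad P(0)=\overline H . \tag{3.4}
$$

### 3.3 The limit shape

Let $\alpha=a/b$, and let $\mathcal R$ be the Riemann surface $y^2=z(z+\alpha^2)(z+\alpha^{-2})$. Following [DK], put
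$$
\lambda=\frac{(2\kappa z+y)^2}{z(z-1)^2},\qquad \Phi=2\log(z-1)-(1+\xi_2)\log z+\xi_1\log\lambda .
$$
This surface is the spectral curve, with magnetic field $p=\frac12(\log|\lambda|,-\log|z|)$. Its real part consists of a cycle $\mathcal C_1$, which is mapped onto $\partial H$, and a cycle $\mathcal C_2$ over $[0,\infty]$.

The function $\Phi$ has four saddle points. In $\mathfrak G$ they are simple and lie on $\mathcal C_1$. In $\mathfrak L$ two of them form a conjugate pair $z_s,\bar z_s$. In the solid regions two simple saddles lie on $\mathcal C_2$.

The next proposition combines [DK, Sections 2.4 and 6], the limit shape formula [B, Theorem 2.9], and the correspondence between slopes and points of the spectral curve [KO, KOS].

**Proposition 3.1.** *The region $\mathfrak T$ is strictly convex and touches the sides of the square at their midpoints, the turning points. Away from these points $\nabla\mathfrak h$ is continuous. It equals $s_j$ on $\mathfrak S_j$, equals $0$ on $\mathfrak G$, and is a nonzero interior point of $\mathcal N$ on $\mathfrak L$.*

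*On $\mathfrak L$ we have $P(\nabla\mathfrak h)=\{\nabla\Psi\}$, where $\Psi=\pm\frac12\operatorname{Re}\Phi(z_s)$ with one global sign. The gradient $\nabla\Psi$ extends continuously to $\partial\mathfrak L$ minus the turning points.*

The sign will play no role.

**Lemma 3.2.**

(a) *On the arc between $\mathfrak L$ and $\mathfrak S_j$, let $v$ be the normal that points from $s_j$ into $\mathcal N$. Then $\sigma'(s_j;v)=\nabla\Psi\cdot v^\perp$.*

(b) *The four arcs of $\partial\mathfrak G$ are monotone curves of $\tau$-length $L$. In the counterclockwise direction, $d\Psi=-\tau(d\xi)$ on two opposite arcs, the plus arcs. On the other two, the minus arcs, $d\Psi=\tau(d\xi)$.*

(c) *$\Psi$ has a continuous extension to $\mathfrak T$ that is smooth in $\mathfrak G$, with $\nabla\Psi\in H$ there.*

*Proof.* On the real ovals $\frac12\operatorname{Re}\Phi=\xi\cdot p+f(p)$, with $f(p)=\log(2\cosh p_2)$ on $\partial H$. The saddle equation $\xi\cdot dp+df=0$ defines a line in the $\xi$-plane whose direction is normal to the oval at $p$. The boundary of $\mathfrak L$ is the envelope of these lines. Hence its tangent is normal to the oval at $\nabla\Psi$.

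With (3.4) this gives (a). It also shows that the inner arcs are monotone, and that $d\Psi=\pm\tau(d\xi)$ with a constant sign on each.

The triple saddle is $p=(\pm p^*,0)$ at the cusps $(\pm\xi^*,0)$, and $p=(0,\mp p^*)$ at the cusps $(0,\pm\xi^*)$. The corresponding values of $\frac12\operatorname{Re}\Phi-\log2$ are $p^*\xi^*$ and $\log\kappa-p^*\xi^*$. Their difference is $L$, which proves (b).

For $\xi\in\mathfrak G$ the function $\xi\cdot p+f(p)$ on $\partial H$ has two local maxima and two local minima. Take the average of the smaller maximum and the larger minimum, with the global sign. These two critical values merge on $\partial\mathfrak G$, so the boundary values are correct. The gradient is almost everywhere the midpoint of two distinct points of $\partial H$, and so it stays locally in a compact subset of $H$. Mollifying with a partition of unity and sufficiently small radii gives (c). ∎

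For a point $x$ of the square and $\delta>0$, define
$$
B_{x,\delta}=\{h<\min_j(h_j+k_j)\}. \tag{3.5}
$$
Here the integers $k_j$ are chosen so that the minimum is within $O(1)$ of $N(\mathfrak h(x)+\delta-\frac12\|\xi-x\|_1)$. The boundary of this set lies on four monotone paths, and $h+1_{B_{x,\delta}}$ is a local height function. W.o.p. the set contains the disc of radius $c\delta$ about $x$. For $x$ in a compact subset of $\mathfrak T$ it has diameter $O(\delta)$, because the slopes there are interior to $\mathcal N$.

### 3.4 The frozen corners

**Proposition 3.3.** *For every $\varepsilon>0$, w.o.p. $h=h_j$ at all vertices of $\mathfrak S_j$ at distance at least $\varepsilon$ from $\mathfrak T$.*

*Proof.* A smaller diamond sharing a low corner has stochastically larger height, and one sharing a high corner has stochastically smaller height. We may therefore assume $4\mid n$. By symmetry it suffices to treat the corners $(1,\pm1)$ in the coordinates of [DK].

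We start with $(1,1)$. By [DK, Theorem 2.2], the particle densities near $\xi$ are the diagonal entries of
$$
\frac1{(2\pi i)^2}\oint\!\!\oint F(w)F(z)\,e^{N(\Phi(z)-\Phi(w))/2}\frac{dz\,dw}{z(z-w)} . \tag{3.6}
$$
Here $F$ is the spectral projection of [DK], viewed on $\mathcal R$. The variable $w$ goes around $1^{(1)}$, the point over $1$ on the first sheet, and $z$ goes around $\infty$. Off the diagonal of $\mathcal R\times\mathcal R$, the only poles are at $z=0,\infty$ and $w=1^{(1)},1^{(2)}$. At these points $\operatorname{Re}\Phi$ is $+\infty$ and $-\infty$ respectively, and it is harmonic elsewhere.

For $\xi_2=1$ and $\xi_1>0$ we have $\operatorname{Re}\Phi(z)\sim cz^{-1/2}$ with $c>0$, as $z\to+\infty$ on the first sheet. By continuity, the two saddles on $\mathcal C_2$ lie between $1^{(1)}$ and $\infty$ throughout the corner. Thus $\mathcal C_2$ carries points in the cyclic order
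$$0,\ 1^{(1)},\ w_0,\ z_0,\ \infty,\ 1^{(2)},$$
and there are regular values with $\operatorname{Re}\Phi(w_0)>c_1>c_2>\operatorname{Re}\Phi(z_0)$.

By the maximum principle, the component of $\{\operatorname{Re}\Phi>c_1\}$ through $w_0$ contains $0$ or $\infty$. Likewise the component of $\{\operatorname{Re}\Phi<c_2\}$ through $z_0$ contains a point over $1$. Modulo conjugation, $\mathcal R$ is a planar annulus with outer boundary $\mathcal C_2$, so disjoint connected sets cannot join interlacing pairs of points. The two components therefore contain $0$ and $1^{(2)}$ respectively.

Let $\Omega_w$ be the component of $\{\operatorname{Re}\Phi<c_1\}$ containing $1^{(1)}$, and let $\Omega_z$ be the component of $\{\operatorname{Re}\Phi>c_2\}$ containing $\infty$. By the same planarity they have disjoint closures, $1^{(2)}\notin\Omega_w$, and $0\notin\Omega_z$. Moving the contours to their boundaries shows that (3.6) is exponentially small.

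When $\xi_2=1$, take for $\Omega_z$ a small disc about $\infty$ instead. In all cases the same contours work for nearby $\xi$. Hence w.o.p. there is no particle on the vertical segment from a given point of the corner to the side $\xi_2=1$. This forces $h=h_1$ at that point, and then in the whole quadrant beyond it. Finitely many points suffice.

For the corner $(1,-1)$, note that the residue at $z=w$ is analytic at $w=1^{(1)}$. So the $z$-contour may be taken around $0$, and the argument applies with $0$ and $\infty$ exchanged. ∎

## 4 Analysis of the gas phase

### 4.1 Monomers

Let $K$ be the Kasteleyn matrix of the diamond.

**Proposition 4.1.** *There is $C$ such that, for small $\varepsilon>0$ and large $N$,*
$$
|K^{-1}(\mathsf b,\mathsf w)|\le e^{N(\Psi(\mathsf b)-\Psi(\mathsf w)+C\varepsilon)}
$$
*for all black $\mathsf b$ and white $\mathsf w$ within distance $\varepsilon$ of $\partial\mathfrak G$.*

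*Proof.* Let $Z(X)$ be the partition function with the squares in $X$ removed, and put $d(\mathsf b,\mathsf w)=-\log(Z(\mathsf b,\mathsf w)/Z)$. By Cramer's rule, $|K^{-1}|\le e^{-d}$.

*Step 1: two inequalities.* Superpose a matching counted by $Z(X)$ with a perfect matching, and swap them along the path starting at a given black square of $X$. Induction gives
$$
Z(X)/Z\le\sum_\pi\prod_{\mathsf b\in X}e^{-d(\mathsf b,\pi\mathsf b)}, \tag{4.1}
$$
where $\pi$ runs over the pairings of black with white squares of $X$.

The same swap gives
$$Z(\mathsf b,\mathsf w)Z(\mathsf b',\mathsf w')\le Z\,Z(\mathsf b,\mathsf w,\mathsf b',\mathsf w')+Z(\mathsf b',\mathsf w)Z(\mathsf b,\mathsf w').$$
If $\mathsf b'$ and $\mathsf w$ are adjacent, we can insert that domino, and we obtain
$$
d(\mathsf b,\mathsf w')\le d(\mathsf b,\mathsf w)+d(\mathsf b',\mathsf w')+C. \tag{4.2}
$$

*Step 2: nearby points.* Let $\mathsf b,\mathsf w$ be within $\varepsilon$ of a point $x$ in a compact subset of $\mathfrak T$. For a typical tiling, the boundary of $B_{x,C\varepsilon}$ contains an oriented cycle of length $O(\varepsilon N)$ around both.

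Every square lies on a monotone path, and that path crosses the cycle in both directions. So there is an oriented path of length $O(\varepsilon N)$ from $\mathsf b$ to $\mathsf w$. Switching it changes the weight by a factor $e^{O(\varepsilon N)}$, and there are $e^{O(\varepsilon N)}$ possible paths. Thus $d(\mathsf b,\mathsf w)\le C\varepsilon N$.

Write $d_{xy}$ for the value of $d$ at squares nearest to $x$ and $y$. By (4.2), moving $x$ or $y$ by $\varepsilon$ changes $d_{xy}$ by $O(\varepsilon N)$. Also $d_{xx}=o(N)$ and $d_{xz}\le d_{xy}+d_{yz}+o(N)$.

*Step 3: liquid points.* Suppose that the segment from $x$ to $y$ lies in $\mathfrak L$. Let $S$ be the rectangle of width $\varepsilon$ on its left. Let $\psi$ be affine, equal to $0$ on the segment and to $1$ on the opposite side. Fix a small $\gamma>0$ and put $k=\lfloor\gamma\varepsilon N\rfloor$.

Choose heights on $\partial S$ that are within $o(N)$ of $N\mathfrak h$ and have probability at least $e^{-CN}$. Let $h$ be a tiling with these values. Take a local height function $g$ on $S$ that approximates $N(\mathfrak h+\gamma\varepsilon\psi)$ and lies below $h$ on the right long side and above $h+k$ on the left long side. This is possible because the slopes are interior to $\mathcal N$. Then $h\vee(g\wedge(h+k))$ equals $h$ and $h+k$ on these two sides.

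Join the tilings of $S$ with these new boundary values to the old tilings outside $S$. After removing dominos along the short sides, we obtain matchings that miss a set $X$ of $O(\varepsilon N)$ squares. It has an excess of $k$ black squares near $x$ and of $k$ white squares near $y$. By (3.3), (3.4) and Proposition 3.1, for some such $X$,
$$
-\log(Z(X)/Z)\le N^2\gamma\varepsilon\big(\Psi(y)-\Psi(x)+O(\gamma+\varepsilon)\big)+o(N^2).
$$

Every pairing in (4.1) has $k$ more pairs going from $x$ to $y$ than from $y$ to $x$. By Step 2, the left side above is therefore at least $kd_{xy}-C\varepsilon^2N^2$. Divide by $kN$, and let $N\to\infty$, $\varepsilon\to0$, $\gamma\to0$ in this order. We obtain
$$d_{xy}\le N(\Psi(y)-\Psi(x))+o(N).$$

Since $\mathfrak L$ is connected, this extends to all $x,y\in\mathfrak L$. Since $d_{xy}+d_{yx}\ge-o(N)$, equality holds up to $o(N)$. Step 2, applied with a finite net of liquid points near $\partial\mathfrak G$, completes the proof. ∎

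### 4.2 Slowly varying fields

For a vector field $V$ put
$$X_V=\int(h-\mathbb Eh)\operatorname{curl}_uV\,du,\qquad \mu_t\propto e^{tX_V}\mu.$$
By (3.2), a Kasteleyn matrix for $\mu_t$ is
$$
K_t(\mathsf w,\mathsf b)=K(\mathsf w,\mathsf b)\exp\Big(N\Psi(\mathsf b)-N\Psi(\mathsf w)+t\int_{\mathsf w}^{\mathsf b}V\cdot du\Big),
$$
with $\Psi$ extended arbitrarily outside $\mathfrak T$. The dominos form a determinantal process with kernel $K_t(\mathsf w,\mathsf b)K_t^{-1}(\mathsf b,\mathsf w')$ [Ke].

**Proposition 4.2.** *Let $Q\subset\mathfrak G$ and $H'\subset H$ be compact. Suppose that $V$ is supported in $Q$, that $\nabla\Psi+V\in H'$ on $Q$, and that $|\partial V/\partial u_i|\le C_0/r$, where $r=r_N\to\infty$. For large $N$ and $0\le t\le1$ the following hold, with constants depending only on $Q,H',C_0$ and the weights.*

(a) *$|K_t^{-1}(\mathsf b,\mathsf w)|\le Ce^{-c|\mathsf b-\mathsf w|}$ on a neighborhood of $Q$.*

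(b) *$\operatorname{Var}_{\mu_t}\big(\sum c_vh(v)\big)\le C\sum c_v^2$ if the coefficients $c_v$ are supported in $Q$ and sum to zero.*

(c) *$\mathbb Ee^{X_V}\le e^{CN^2/r^2}$.*

*Proof.* We begin with a maximum principle. On a compact subset of $\mathfrak G$, the matrix $K_t$ agrees up to $o(1)$ on bounded balls with some $K^p$, where $p$ lies in a compact subset of $H$. Let $B$ be the ball of lattice radius $R$ about $\mathsf b$. Applying the inverse of $K^p$ to $K^p(1_Bf)$ gives
$$
|f(\mathsf b)|\le C\max_B|K_tf|+\big(Ce^{-cR}+o(1)\big)\max_B|f|
\le C\max_B|K_tf|+\tfrac12\max_B|f|, \tag{4.3}
$$
once $R$ is a large enough constant.

Take $t=0$ first. By Proposition 4.1, $|K_0^{-1}|\le e^{C\varepsilon N}$ when both arguments are within $\varepsilon$ of $\partial\mathfrak G$. Apply (4.3) at a maximum point, first in $\mathsf b$ and then, for the transpose, in $\mathsf w$. This extends the bound to all of $\mathfrak G\times\mathfrak G$.

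Fix smooth closed discs $Q\Subset Q_1\Subset Q_2\Subset Q_3\subset\mathfrak G$. On $Q_3$ the constants in (4.3) do not depend on $\varepsilon$. Iterating it gives
$$|K_0^{-1}(\mathsf b,\mathsf w)|\le Ce^{-c|\mathsf b-\mathsf w|}+e^{-cN+C\varepsilon N}\qquad\text{on }Q_2 .$$
For small $\varepsilon$ this proves (a) at $t=0$.

For general $t$, let $f=K_t^{-1}(\cdot,\mathsf w)$ with $\mathsf w\in Q_1$, and let $f^*=\max_{Q_2}|f|$. The identity $f=K_0^{-1}(\delta_{\mathsf w}-(K_t-K_0)f)$ gives $|f|\le C+e^{-cN}f^*$ on $Q_2\setminus Q_1$. On $Q_1$, (4.3) gives $|f|\le C+\frac12f^*$. Hence $f^*\le 2C$, and iterating (4.3) proves (a) on $Q_1$.

By (a), covariances of height increments decay exponentially in $Q_1$. Fix two macroscopically distinct points $v_0,v_0'$ in the interior of $Q_1\setminus Q$. Given $v,v'\in Q$, join them to $v_0,v_0'$ by paths in $Q_1$ that first run straight away from each other for $cN$ steps and otherwise stay $cN$ apart. Summing along the paths gives
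$$|\operatorname{Cov}(h(v)-h(v_0),\,h(v')-h(v_0'))|\le Ce^{-c|v-v'|}.$$
This implies (b).

Finally, the coefficients of $X_V$ are $O(1/r)$ and sum to zero. The function $\log\mathbb Ee^{tX_V}$ vanishes to second order at $t=0$, and its second derivative is $\operatorname{Var}_{\mu_t}X_V$. So (b) gives (c). ∎

## 5 The cost of a step

### 5.1 The energy on a grid

Let $\ell=\lfloor N^{1/4}\rfloor$. Let $\Sigma$ consist of the boundary vertices and the vertices with $u_1\in\ell\mathbb Z$ or $u_2\in\ell\mathbb Z$. Given the heights on $\Sigma$, the cells of this grid are independent.

Let $\mathcal U(h)$ be minus the logarithm of the probability of $h|_\Sigma$. The same sum of weights, with the same normalization, defines $\mathcal U$ for local height functions. We have $\mathcal U(h+1)=\mathcal U(h)$, and the four functions theorem [AD] gives
$$
\mathcal U(h\vee g)+\mathcal U(h\wedge g)\le\mathcal U(h)+\mathcal U(g). \tag{5.1}
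$$
The *costs* of a raisable set $T$ and a lowerable set $D$ are
$$\varphi(T)=\mathcal U(h+1_T)-\mathcal U(h),\qquad \varphi^-(D)=\mathcal U(h-1_D)-\mathcal U(h).$$
The statements in this section have identical versions for lowerable sets.

Let $\|T\|$ be the number of pairs of consecutive vertices on grid lines that are separated by $T$. At most $N^{2k}$ traces $T\cap\Sigma$ have $\|T\|=k$. For a fixed trace, the probability that the cost is below $-s$ is at most $e^{-s}$. Also, $h|_\Sigma$ takes $e^{O(N^2/\ell)}$ values. Therefore, w.o.p.,
$$
\mathcal U(h)=o(N^2),\qquad \varphi(T)\ge-3\|T\|\log N-\sqrt N\quad\text{for all raisable }T. \tag{5.2}
$$

Call $T$ *simple* if $\|T\|\le N^{9/10}$. There are $e^{o(N)}$ simple traces. A set bounded by a monotone path has $\|T\|=O(N/\ell)$. The sets we construct are Boolean combinations of boundedly many sets with $\|T\|=O(N^{4/5})$, so they are simple.

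Apply (5.1) to $h+1_T$ and $h+1_{T'}$, and then to $h+1_T$ and $h+1-1_D$. With (5.2) we get, for simple sets,
$$
\begin{aligned}
\max\{\varphi(T\cup T'),\,\varphi(T\cap T')\}&\le\varphi(T)+\varphi(T')+o(N),\\
\varphi(T\setminus D)&\le\varphi(T)+\varphi^-(D)+o(N).
\end{aligned} \tag{5.3}
$$

### 5.2 Long steps

**Proposition 5.1.** *Let $\psi$ be smooth and compactly supported in the open square, with $0\le\psi\le1$. Suppose that $\nabla(\mathfrak h+\gamma\psi)\in\mathcal N$ for small $\gamma>0$, and put*
$$\mathcal J(\psi)=\int\sigma'(\nabla\mathfrak h;\nabla\psi).$$
*For every $\eta>0$, w.o.p. there is a raisable set $T$ with*
$$\{\psi=1\}\subset T\subset\{\psi>0\},\qquad \|T\|=O(N^{4/5}),\qquad \varphi(T)\le(\mathcal J(\psi)+\eta)N .$$

*Proof.* By monotone convergence we can choose $\gamma>0$ such that
$$\Delta:=\mathcal I(\mathfrak h+\gamma\psi)-\mathcal I(\mathfrak h)\le\gamma(\mathcal J(\psi)+\eta/2).$$
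Let $\delta\ll\gamma$. There are $e^{o(N^2)}$ grid configurations, so (3.3) gives a tiling $\tilde g$ within $\delta N$ of $N(\mathfrak h+\gamma\psi)$ with $\mathcal U(\tilde g)\le(\Delta+\delta)N^2$. Put $g=\tilde g\vee h$. By (5.1) and (5.2), $\mathcal U(g)\le(\Delta+2\delta)N^2$.

Let $T_k=\{g-h\ge k\}$ for $1\le k\le CN$. Apply (5.1) to $h+(g-h-k+1)_+$ and $h+1$, and sum over $k$. The sum telescopes to
$$\sum_k\varphi(T_k)\le\mathcal U(g)-\mathcal U(h).$$
Since $g-h$ is Lipschitz, we also have $\sum_k\|T_k\|=O(N^{7/4})$.

By (5.2), the numbers $a_k=\varphi(T_k)+N^{1/5}\|T_k\|+\sqrt N$ satisfy $a_k\ge\frac12N^{1/5}\|T_k\|\ge0$. Their sum is at most $(\Delta+3\delta)N^2$. If $\delta$ is small, some $k$ between $3\delta N$ and $(\gamma-3\delta)N$ therefore has $a_k\le(\mathcal J(\psi)+\eta)N$. This $T_k$ has all the required properties. ∎

Let $U\Subset\mathfrak T$ be a finite union of axis parallel rectangles, and define
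$$
\mathcal J(U)=\int_{\partial U\cap\mathfrak G}\big(\tau(d\xi)-d\Psi\big), \tag{5.4}
$$
with $\partial U$ positively oriented. Since $\int\nabla\Psi\cdot\nabla^\perp\psi=0$, formula (3.4) shows that $\mathcal J(\psi)\to\mathcal J(U)$ along mollifications $\psi$ of $1_U$.

Say that $T$ is *$\delta$-close* to $U$ if they agree outside the $\delta$-neighborhood of $\partial U$. Proposition 5.1 gives sets arbitrarily close to $U$ with cost at most $(\mathcal J(U)+\eta)N$. This is sharp.

**Proposition 5.2.** *For every $U$ and $\eta>0$ there is $\delta>0$ such that w.o.p. every simple raisable $T$ that is $\delta$-close to $U$ has $\varphi(T)\ge(\mathcal J(U)-\eta)N$.*

*Proof.* Choose a smooth field $V(\xi)$, compactly supported in $\mathfrak G$, with $\nabla\Psi+V\in H$ and $\oint_{\partial U}V\cdot d\xi\ge\mathcal J(U)-\eta/4$. Let $\bar X$ be the conditional mean of $X_V$ given the grid.

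Apply Proposition 4.2(c) with $r=N$, both to $V$ and to a small negative multiple of $V$. It gives $\mathbb Ee^{\bar X}\le C$, and $\bar X(h)\ge-\sqrt N$ w.o.p. Markov's inequality and a union bound over simple traces then give, w.o.p.,
$$\bar X(h+1_T)-\varphi(T)\le o(N).$$

Raising $T$ changes each conditional mean height by an amount in $[0,1]$. In cells away from $\partial U$ the change is exactly $1_U$. Hence
$$\bar X(h+1_T)-\bar X(h)=N\oint_{\partial U}V\cdot d\xi+O(\delta N),$$
and the claim follows. ∎

### 5.3 Short steps

**Lemma 5.3.** *Suppose that a simple raisable set $T=T(h)$ is defined on some event, and that the law of $h+1_T$ restricted to this event is at most $e^{\rho N}\mu$. Then the probability that the event occurs and $\varphi(T)>2\rho N$ is at most $e^{-\rho N+o(N)}$.*

*Proof.* Fix the trace of $T$ and the grid values of $h$. They occur together with probability at most $e^{\rho N}e^{-\mathcal U(h+1_T)}$. If $\varphi(T)>2\rho N$, this is at most $e^{-\rho N}e^{-\mathcal U(h)}$. Now sum over grid values and simple traces. ∎

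Consider a raisable set $B$ that lies in a disc of radius $\rho$ and is a Boolean combination of a bounded number of sets bounded by monotone paths. Its boundary has $O(\rho N)$ edges, and there are $e^{O(\rho N)}$ possibilities for it. By Lemma 5.3, $\varphi(B)\le C\rho N$ w.o.p. We call a subset of such a set *$\rho$-small*.

A *chain* is a sequence of $O(N^2)$ simple raisable sets in which consecutive sets differ by at most one vertex. Its cost is the largest cost of its members.

**Lemma 5.4.** *Given $B=B(h)$ as above, w.o.p. every simple raisable $T\subset B$ with $\|T\|=O(N^{4/5})$ is joined to $\emptyset$ by a chain of cost at most $\varphi(T)+C\rho N$.*

*Proof.* Order the vertices lexicographically by $(h-h_1,h-h_2,h-h_3)$. Each value is taken by boundedly many vertices. An initial segment $\Lambda$ is formed by unions and intersections from five sets of the form $\{h\le h_j+k\}$.

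So $B\cap\Lambda$ is raisable and has cost at most $C\rho N$, simultaneously for the polynomially many $\Lambda$. By (5.3), the set $T\cap\Lambda=T\cap(B\cap\Lambda)$ has cost at most $\varphi(T)+C\rho N$.

Consecutive sets are joined by boundedly many flips. Each flip changes $\mathcal U$ by $O(\ell^2)=o(N)$. ∎

## 6 Proof of Theorem 2.2

### 6.1 Lower bound: large deviations in the facet

Fix $\theta<1$ close to $1$, and let $Q=\theta\overline{\mathfrak G}$. Its plus and minus arcs are the dilates of those of $\mathfrak G$. For Lipschitz $f$ put
$$
\mathcal J_Q(f)=\int_Q\max_p\,(p-\nabla\Psi)\cdot\nabla^\perp f\,d\xi,
$$
where $p$ ranges over the five points $(\pm p^*,0)$, $(0,\pm p^*)$ and $\nabla\Psi(\xi)$. The integrand is nonnegative, so truncating $f$ does not increase $\mathcal J_Q$.

Let $\chi\ge0$ be smooth and supported in $[-1,1]^2$, with $\sum_{k\in\mathbb Z^2}\chi(\cdot-k)=1$. Define the smoothed height
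$$m_r(\xi)=r^{-2}\int\chi\big((u-N\xi)/r\big)(h-\mathbb Eh)(u)\,du.$$
We take $r=A\sqrt N$ and write $m=m_r$.

**Lemma 6.1.** *For every $\eta>0$ there are $A$ and numbers $\vartheta_N$ such that, for large $N$,*
$$
\mathbb Ee^{\theta N\mathcal J_Q(m)}\le e^{\eta N},\qquad
\mu\Big(\int_Q\operatorname{dist}(m-\vartheta_N,\mathbb Z)^2>\eta\Big)\le e^{-\Gamma N}.
$$

*Proof.* Consider the Riemann sum for $\mathcal J_Q(m)$ over a translate of $(r/N)\mathbb Z^2$. It is a maximum over $5^{O(N/A^2)}$ choices of points $p_\xi$. For each choice, $\theta N$ times the sum equals $X_V$, where
$$V(u)=\theta\sum_\xi\chi\big((u-N\xi)/r\big)\big(p_\xi-\nabla\Psi(\xi)\big).$$
The field $\nabla\Psi+V$ is within $o(1)$ of $(1-\theta)\nabla\Psi+\theta\overline H$. So Proposition 4.2(c) applies on a slightly larger compact set. Sum over the choices, and average over the translates by Jensen's inequality. This gives the bound $e^{CN/A^2}$, which proves the first claim for large $A$.

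For the second claim let $m'=m_{r_0}$, with $r_0$ a large constant. By Proposition 4.2(b), the difference of any two values of $m$ or $m'$ on $Q$ has second moment $O(r_0^{-2})$.

The variable $e^{2\pi im'(\xi)}$ depends on boundedly many dominos. Its values at two distinct fixed points are nearly equal, and they are asymptotically independent by Proposition 4.2(a). Hence its mean has modulus at least $1-Cr_0^{-2}-o(1)$. Let $2\pi\vartheta_N$ be the argument of this mean at one of the two points. Then
$$Y(\xi)=2(m-m')^2+2\operatorname{dist}(m'-\vartheta_N,\mathbb Z)^2$$
dominates $\operatorname{dist}(m-\vartheta_N,\mathbb Z)^2$ and has mean at most $Cr_0^{-2}+o(1)$. It is a polynomial of bounded degree in the dominos within $2r$ of $N\xi$. The absolute values of its coefficients sum to at most $N^C$.

Let $Y_j$ be its values on a lattice of mesh $5r/N$ in $Q$. We claim that for fixed $t$,
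$$
\mathbb E\prod_j(1+e^tY_j)\le\prod_j\big(1+e^t\,\mathbb EY_j+N^Ce^{-cr}\big). \tag{6.1}
$$
Expand the left side into determinants, and expand these into permutations. Summing over the blocks $j$ that a permutation preserves gives the factors $1+e^t\mathbb EY_j$. For the other blocks, take absolute values and replace permutations by all maps that send at least one domino of each block outside it. By Proposition 4.2(a), each such block contributes at most $N^Ce^{-cr}$. This proves (6.1).

Given $t$, choose $r_0$ so large that each factor in (6.1) is at most $2$. Use $e^{ty}\le1+e^ty$ for $y\in[0,1]$, and average over translates again. We obtain
$$\mathbb E\exp\Big(\frac{tN}{25A^2}\int_Q\operatorname{dist}(m-\vartheta_N,\mathbb Z)^2\Big)\le2^{CN/A^2}.$$
Taking $t$ large proves the second claim. ∎

### 6.2 Lower bound: the bottleneck

For Lipschitz $f:Q\to[0,1]$ let
$$\Delta_+(f)=\inf_c\int_c(1-f)\,ds,\qquad\Delta_-(f)=\inf_{c'}\int_{c'}f\,ds.$$
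Here $c$ joins the two plus arcs within $Q$, and $c'$ joins the two minus arcs.

**Lemma 6.2.** *We have*
$$\Delta_+\Delta_-\le\int_Qf(1-f),\qquad \mathcal J_Q(f)\ge\Gamma-C(\Delta_++\Delta_-+1-\theta).$$

*Proof.* The first bound is a form of Besicovitch's inequality. Take the distance from one plus arc in the metric $(1-f)ds$, and the distance from one minus arc in the metric $f\,ds$. By a degree argument, the image of this pair of functions covers $(0,\Delta_+)\times(0,\Delta_-)$. Its Jacobian is at most $f(1-f)$.

For the second bound take nearly optimal simple curves $c,c'$. Let $\epsilon=\pm1$ on the two sides of $c$, and $\epsilon'=\pm1$ on the two sides of $c'$. Let $q,q'$ be the vectors $\frac{p^*}2(1,\pm1)$, with $q$ parallel to the chords of the minus arcs.

The field $\omega=\epsilon q+\epsilon'q'$ takes only the values $(\pm p^*,0)$ and $(0,\pm p^*)$. So $\mathcal J_Q(f)\ge\int_Q(\omega-\nabla\Psi)\cdot\nabla^\perp f$. Apply (3.1) to $f-1$ on both sides of $c$, and to $f$ on both sides of $c'$. This gives
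$$
\mathcal J_Q(f)\ge\oint_{\partial Q}\epsilon\,q\cdot d\xi+\oint_{\partial Q}f\,(d\Psi-\omega\cdot d\xi)-C(\Delta_++\Delta_-).
$$

By Lemma 3.2, $d\Psi=\mp\tau(d\xi)$ on the plus and minus arcs of $Q$, up to a total error $O(1-\theta)$. Indeed, $|d\Psi|\le\tau(d\xi)$ and the increment along each arc is $\mp L+O(1-\theta)$. Also $|\omega\cdot d\xi|\le\tau(d\xi)$.

Up to this error, the second integral is therefore smallest when $f=1$ on the plus arcs and $f=0$ on the minus arcs. With suitable signs of $\epsilon$ and $\epsilon'$, the two integrals then add up to
$$
\int_{\rm minus}\epsilon\,q\cdot d\xi-\int_{\rm plus}\epsilon'q'\cdot d\xi+\int_{\rm plus}d\Psi=2p^*\xi^*+2p^*\xi^*-2L+O(1-\theta).
$$
By (2.1) this proves the lemma. ∎

*Proof of the lower bound in* (2.2). For $j\in\mathbb Z$ let $f_j$ be the truncation of $m-\vartheta_N-j$ to $[0,1]$, and let
$$S_j=\{\Delta_+(f_j)\le\Delta_-(f_j)\}.$$
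These events decrease in $j$ from the whole space to the empty set. Choose $j$ with $\mu(S_{j-1})\ge\frac12>\mu(S_j)$.

We first bound $\mu(S_j)$ from below. Take a polygon $U\Subset\mathfrak T$ containing $\overline{\mathfrak G}$ in its interior. Then $\mathcal J(U)=0$, so Proposition 5.1 gives a simple set $T$ of cost at most $\eta N$ that covers $\mathfrak G$. The conditional probability of $S_j$ given the grid values of $h+1_T$ equals that of $S_{j-1}$ given those of $h$. There are $e^{o(N)}$ traces, so
$$\mu(S_j)\ge e^{-\eta N-o(N)}.$$

A flip changes $m$ only in a disc of radius $O(r/N)$, so it changes $\Delta_\pm$ by $o(1)$. Hence $|\Delta_+-\Delta_-|=o(1)$ on the set $\partial S_j$ of states from which a flip leaves $S_j$.

We have $f_j(1-f_j)\le\operatorname{dist}(m-\vartheta_N,\mathbb Z)$. Outside the exceptional event of Lemma 6.1, the first part of Lemma 6.2 therefore gives $\Delta_\pm\le C\eta^{1/4}$ on $\partial S_j$. The second part then gives
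$$\mathcal J_Q(m)\ge\Gamma-C\eta^{1/4}-C(1-\theta).$$
By Lemma 6.1, $\mu(\partial S_j)\le e^{-(\Gamma-\eta')N}$, where $\eta'\to0$ as $\eta\to0$ and $\theta\to1$. Finally,
$$t_{\rm rel}\ge\frac{\operatorname{Var}1_{S_j}}{\mathcal E(1_{S_j})}\ge\frac{\mu(S_j)}{CN^2\mu(\partial S_j)},$$
which proves the lower bound. ∎

### 6.3 Upper bound: the initial layer

We need a cheap layer that covers all of $\mathfrak T$, up to the frozen boundary.

**Lemma 6.3.** *For every $\rho>0$ there are $\varepsilon>0$ and a raisable set $T_0=T_0(h)$, defined w.o.p., with the following properties.*

(a) *$T_0$ is the intersection of four sets bounded by monotone paths, and it lies within distance $\rho$ of $\mathfrak T$.*

(b) *$T_0$ contains every vertex within distance $\varepsilon$ of $\mathfrak T$ at which $h<h_{\max}$.*

(c) *The law of $h+1_{T_0}$, on the event where it is defined, is at most $e^{\rho N}\mu$.*

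*Proof.* For $j=1,3$ let $\pi_j$ be the boundary path of $\{h<h_j\}$. By Propositions 3.1 and 3.3, it follows the sides of the square and the high arc, within distance $o(1)$.

Rotate $\pi_j$ by a quarter turn about the center. Then translate it a distance of order $\delta$ toward the low corner $j+1$. Choose the translation so that the whole motion preserves the weights and carries brick wall $j$ to brick wall $j+1$. Call the image $\pi_j'$.

Inside the diamond, $\pi_j'$ stays at distance at least $c\delta$ from $\mathfrak T$, so $h=h_{j+1}$ along it. Let $G_{j+1}$ be its inner side. A quarter turn reverses the sign of heights, so $h+1_{G_{j+1}}$ is a local height function. Put
$$T_0=\{h<h_1\}\cap\{h<h_3\}\cap G_2\cap G_4.$$
For small $\delta$ this set satisfies (a) and (b).

The boundary of $T_0$ consists of parts of $\pi_1$ and $\pi_3$, their images, and a remainder near the turning points. The remainder consists of a bounded number of paths of total length $o_\delta(1)N$.

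Raising $T_0$ erases the parts of $\pi_j$ and creates their images, so their weight factors cancel. Moreover, $h$ can be recovered from $h+1_{T_0}$ and the remainder, since $\pi_j'$ bounds the new frozen corner $j+1$. Thus both the weight ratio and the multiplicity are $e^{o_\delta(1)N}$. This proves (c). ∎

### 6.4 Upper bound: removing the layer

**Proposition 6.4.** *For every $\eta>0$ and all sufficiently small $\rho$ in Lemma 6.3, w.o.p. there is a chain from $T_0$ to $\emptyset$ of cost at most $(\Gamma+\eta)N$.*

*Proof.* Fix $\rho_1\ll\eta$. We cover $\overline{\mathfrak T}$ by finitely many $\rho_1$-small pieces of three kinds. The number of pieces is fixed first. All errors in Propositions 5.1 and 5.2 are then made so small that their sum is below $\rho_1$. The parameter $\rho$ is chosen last.

*Turning points.* As $\delta\to0$, the set $B_{x,\delta}$ of (3.5) shrinks to the set of $y$ with $\mathfrak h(y)=\mathfrak h(x)-\frac12\|y-x\|_1$. For such $y\ne x$, the rectangle spanned by $x$ and $y$ avoids $\mathfrak T$, because the slopes in $\mathfrak T$ are interior to $\mathcal N$.

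If $x$ is a turning point, these $y$ lie on a side of the square. Thus $T_0\cap B_{x,\delta}$ is raisable and $\rho_1$-small when $\delta$ and $\rho$ are small. Its cost is at most $C\rho_1N$, and it covers $T_0$ in a fixed neighborhood of $x$.

If $x$ is in $\mathfrak T$ or on an open low arc, the only such $y$ is $x$ itself. So sets in a sufficiently small neighborhood of $x$ are $\rho_1$-small. The same holds for lowerable sets near a point of an open high arc.

*Caps.* Near a point of an open low arc, let $s$ be arclength and let $\nu$ be the outward distance from the arc. Consider the cap
$$|s|<\delta,\qquad-\delta<\nu<\delta'\beta(s),$$
where $\beta$ is smooth, equals $1$ for $|s|\le\delta/2$, and equals $-1$ near $|s|=\delta$. Let $\psi$ be a fine mollification of its indicator.

Near the closed frozen region, $\nabla\psi$ is nearly parallel to the inward normal of the arc. It therefore points from $s_j$ into $\mathcal N$, and $\psi$ is admissible in Proposition 5.1.

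Extend $\Psi$ across the arc as a $C^1$ function, and subtract $\int\nabla\Psi\cdot\nabla^\perp\psi=0$ from $\mathcal J(\psi)$. Only the frozen part of the integral remains. By Lemma 3.2(a), it tends to $0$ as $\delta'\to0$.

We obtain raisable sets of arbitrarily small cost per $N$. Each covers a neighborhood of a piece of $\overline{\mathfrak T}$ that does not depend on $\delta'$. Finitely many cover the low arcs outside the neighborhoods of the turning points. In the same way we cover the high arcs by lowerable caps.

*Squares.* The rest of $\overline{\mathfrak T}$ is a compact subset of $\mathfrak T$. Cover it by squares of a fine grid that contains the coordinate axes. We add the squares that meet $\overline{\mathfrak G}$ first.

In the two quadrants of the plus arcs, add them from the outside inward, so that the boundary is always a monotone staircase. A piece of staircase in $\mathfrak G$ cuts off a subarc $I$ of a plus arc. By Lemma 3.2(b), its contribution to (5.4) is
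$$\int_I\big(p^*\|d\xi\|_1-\tau(d\xi)\big).$$
The integrand is nonnegative, and its integral over the whole arc is $2p^*\xi^*-L=\Gamma/2$. So $\mathcal J\le\Gamma$ during this stage.

Next fill the two minus quadrants from the center outward. The same computation applies to the complement, and again $\mathcal J\le\Gamma$. Then add the remaining squares, during which $\mathcal J=0$.

Enlarge the squares slightly and generically to overlapping squares $u_1,u_2,\dots$, and put $U_j=u_1\cup\dots\cup u_j$. Then $\mathcal J(U_j)\le\Gamma+\rho_1$ and
$$\mathcal J(U_j)=\mathcal J(U_{j-1})+\mathcal J(u_j)-\mathcal J(U_{j-1}\cap u_j).$$
Let $C_j$ be given by Proposition 5.1, very close to $u_j$, and let $\mathcal C_j=C_1\cup\dots\cup C_j$. By (5.1),
$$\varphi(\mathcal C_j)\le\varphi(\mathcal C_{j-1})+\varphi(C_j)-\varphi(\mathcal C_{j-1}\cap C_j).$$
Bound the last term from below by Proposition 5.2. Induction gives $\varphi(\mathcal C_j)\le(\mathcal J(U_j)+\rho_1)N$.

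*The chain.* After the squares, add the raisable caps and the four turning point sets. Call the total union $\mathcal C$. By Lemma 5.4 and (5.3), there is a chain from $\emptyset$ to $\mathcal C$ of cost at most $(\Gamma+C\rho_1)N$. Likewise there is a chain of lowerable sets from $\emptyset$ to the union $\mathcal D$ of the lowerable caps, of cost at most $C\rho_1N$.

For small $\rho$ we have $T_0\subset\mathcal C\cup\mathcal D$. Also $\varphi(T_0)\le2\rho N$ by Lemma 5.3. Remove the sets of the second chain from $T_0$. Then intersect $T_0\setminus\mathcal D$ with the sets of the first chain, in reverse order. By (5.3), the resulting chain has cost at most $(\Gamma+C\rho_1+2\rho)N$. ∎

**Proposition 6.5.** *Let $(g,h)$ be random tilings with $h\sim\mu$ and $h\le g\le h+1$. Suppose that for every $\varepsilon>0$, w.o.p. $g=h$ at distance more than $\varepsilon$ from $\mathfrak T$. Then for all $\eta,k>0$ and large $N$, the coupled dynamics started from $g$ and $h$ differ at time $t$ with probability at most*
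$$\big(e^{(\Gamma+\eta)N}/t\big)^{1/2}+N^{-k}.$$

*Proof.* Let $F$ be the expected sum of all heights at time $t$, as a function of the initial state. It is increasing and $|F|\le CN^3$. By the spectral theorem, $\mathcal E(F)\le CN^6/t$. The probability in question is at most $\mathbb E[F(g)-F(h)]$. By Lemma 6.3(b), $g\le h+1_{T_0}$ w.o.p.

Let $\bar F$ be the conditional mean of $F$ given the grid. Let $G$ be the sum of the squared changes of $\bar F$ under all admissible unit changes of one grid value. Then
$$
\mu\big((F-\bar F)^2\big)+\mu(G)\le e^{C\ell^2}\mathcal E(F). \tag{6.2}
$$
Indeed, the dynamics on $O(\ell^2)$ vertices with fixed surroundings is irreducible, and each of its states has probability at least $e^{-C\ell^2}$. So its relaxation time is at most $e^{C\ell^2}$. For the first term, apply this to the cells and tensorize. For the second, apply it to a grid vertex together with its adjacent cells.

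By Lemma 6.3(c) and (6.2), replacing $F(h+1_{T_0})$ by $\bar F(h+1_{T_0})$ changes the mean by at most $(e^{\rho N+o(N)}\mathcal E(F))^{1/2}$. Also $\mathbb EF(h)=\mathbb E\bar F(h)$.

Now telescope along the chain of Proposition 6.4, taken with $\eta/2$. By the Cauchy–Schwarz inequality,
$$|\bar F(h+1_{T_0})-\bar F(h)|^2\le CN^4\sum_TG(h+1_T),$$
where the sum runs over simple traces of cost at most $(\Gamma+\eta/2)N$. By the definition of the cost, each trace contributes at most $e^{(\Gamma+\eta/2)N}\mu(G)$ to the expectation of the sum. There are $e^{o(N)}$ traces, and (6.2) completes the proof. ∎

### 6.5 Upper bound: from one layer to all layers

For $i+j\le n$, let $A_{ij}$ be the diamond of size $n-i-j$ whose center is displaced by $(j-i,0)$. Fill its complement with horizontal dominos, so that the height there is $h_{\max}$. Each $A_{ij}$ satisfies the parity condition of Section 2.1.

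Run stationary copies $h^{ij}_t$ of the dynamics in all $A_{ij}$, from time $-\infty$ and with common clocks and coins. The diamonds $A_{i+1,j}$ and $A_{i,j+1}$ are obtained from $A_{ij}$ by removing a rim on which the height takes at most two values. Monotonicity therefore gives
$$h_t^{ij}\le h_t^{i+1,j}\wedge h_t^{i,j+1}\le h_t^{ij}+1 .$$

Each of the two smaller diamonds shares one low corner with $A_{ij}$, and on the high corners $h_t^{ij}$ is already maximal. By Proposition 3.3, the minimum above agrees w.o.p. with $h^{ij}_t$ in all four frozen corners, away from the liquid region. So Proposition 6.5 applies to this pair in $A_{ij}$.

Take $t_0=e^{(\Gamma+2\eta)N}$. If $A_{ij}$ has size at least $n^{1/4}$, the dynamics in $A_{ij}$ started from the minimum meets $h^{ij}$ within time $t_0$, except with probability $n^{-3}$. For smaller diamonds the same follows from the trivial bound $e^{C\sqrt n}$ on the relaxation time.

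Let $g_t$ be the dynamics started from $h_{\max}$. If $i+j=n$, then $g_t\le h_t^{ij}$ for all $t\ge0$. If $g_t\le h_t^{i+1,j}\wedge h^{i,j+1}_t$ at time $t=(n-i-j-1)t_0$, and the corresponding meeting occurs, then $g_s\le h_s^{ij}$ for all $s\ge t+t_0$.

By induction and a union bound, $g_{nt_0}=h^{00}_{nt_0}$ with probability $1-O(1/n)$. The same argument, after a quarter turn, applies to the minimal initial state. Hence $t_{\rm mix}\le nt_0$ for large $n$. This proves (2.2) and Theorem 2.2. ∎

### 6.6 Proof of Corollary 2.3

Urban renewal does not change the joint law $\nu$ of the heights at the faces that are not renewed. In both models, the remaining heights are conditionally independent given these. Each takes at most two values, with probabilities bounded below.

The argument for (6.2), with blocks of bounded size, bounds each of the two relaxation times by a constant times that of the single site dynamics of $\nu$. Test functions that depend only on the common faces give the reverse bounds. So the two relaxation times are comparable.

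Since $c\,t_{\rm rel}\le t_{\rm mix}\le Cn^2t_{\rm rel}$, the corollary follows from Theorem 2.2 with $a=1$ and $b=\frac12$. ∎

## References

[AD] R. Ahlswede and D. E. Daykin, An inequality for the weights of two families of sets, their unions and intersections, *Z. Wahrsch. Verw. Gebiete* 43 (1978).

[AT] A. Aggarwal and F. Toninelli, Mixing times for Glauber dynamics of lozenge tilings of the hexagon, arXiv:2605.26664.

[B] T. Berggren, Domino tilings of the Aztec diamond with doubly periodic weightings, *Ann. Probab.* 49 (2021), arXiv:1911.01250.

[BB] T. Berggren and A. Borodin, Geometry of the doubly periodic Aztec dimer model, arXiv:2306.07482.

[BN] T. Berggren and M. Nicoletti, Gaussian free field and discrete Gaussians in periodic dimer models, arXiv:2502.07241.

[BR] P. Bhakta and D. Randall, Sampling weighted perfect matchings on the square-octagon lattice, *Theoret. Comput. Sci.* 699 (2017).

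[CDF] S. Chhita, D. Dauvergne and T. Finn, The Airy line ensemble at the rough-smooth boundary, arXiv:2602.24063.

[CGMS] F. Cesi, G. Guadagni, F. Martinelli and R. Schonmann, On the two-dimensional stochastic Ising model in the phase coexistence region near the critical point, *J. Stat. Phys.* 85 (1996).

[CJ] S. Chhita and K. Johansson, Domino statistics of the two-periodic Aztec diamond, *Adv. Math.* 294 (2016).

[CKP] H. Cohn, R. Kenyon and J. Propp, A variational principle for domino tilings, *J. Amer. Math. Soc.* 14 (2001).

[CMT] P. Caputo, F. Martinelli and F. Toninelli, Mixing times of monotone surfaces and SOS interfaces: a mean curvature approach, *Comm. Math. Phys.* 311 (2012).

[DK] M. Duits and A. B. J. Kuijlaars, The two periodic Aztec diamond and matrix valued orthogonal polynomials, *J. Eur. Math. Soc.* 23 (2021), arXiv:1712.05636.

[JSV] M. Jerrum, A. Sinclair and E. Vigoda, A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries, *J. ACM* 51 (2004).

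[Ke] R. Kenyon, Local statistics of lattice dimers, *Ann. Inst. H. Poincaré Probab. Statist.* 33 (1997).

[KO] R. Kenyon and A. Okounkov, Limit shapes and the complex Burgers equation, *Acta Math.* 199 (2007).

[KOS] R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae, *Ann. of Math.* 163 (2006).

[Ku] N. Kuchumov, Limit shapes for the dimer model, arXiv:1712.08396.

[LaT] P. Lammers and M. Tassy, Macroscopic behavior of Lipschitz random surfaces, arXiv:2004.15025.

[LRS] M. Luby, D. Randall and A. Sinclair, Markov chain algorithms for planar lattice structures, *SIAM J. Comput.* 31 (2001).

[LT] B. Laslier and F. Toninelli, How quickly can we sample a uniform domino tiling of the $2L\times2L$ square via Glauber dynamics?, *Probab. Theory Related Fields* 161 (2015).

[M] F. Martinelli, On the two-dimensional dynamical Ising model in the phase coexistence region, *J. Stat. Phys.* 76 (1994).

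[P] J. Propp, Generalized domino-shuffling, *Theoret. Comput. Sci.* 303 (2003).

[RT] D. Randall and P. Tetali, Analyzing Glauber dynamics by comparison of Markov chains, *J. Math. Phys.* 41 (2000).

[S] S. Sheffield, Random surfaces, *Astérisque* 304 (2005).
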